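# Demkov-Kunike association of cold atoms: a uniform asymptotic solution at large detuning

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We consider the mean-field association of condensed atoms into molecules by a Demkov-Kunike pulse with peak Rabi frequency $U_0$ and detuning amplitude $2\delta_0$. We prove that at large detuning the surviving atomic fraction is asymptotically $\Lambda^{-1}\ln(2-e^{-\Lambda})$, where $\Lambda=\pi\delta_0U_0^2/(2\delta_0^2+U_0^2)$. The formula has no adjustable parameters and gives both final populations with relative error $O(\delta_0^{-2/3})$, uniformly in $U_0$. It is the first term of an expansion that is uniform to all orders. We deduce the saturation law $p_{sat}=1/2-\ln2/(2\pi\delta_0)+O(\delta_0^{-5/3})$ and prove that $p_{sat}<1/2$ for every $\delta_0>0$. The cubic equation proposed earlier for this problem is shown to retain a finite error as $\delta_0\to\infty$.

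## 1. INTRODUCTION

An atomic Bose-Einstein condensate can be converted into molecules by sweeping an optical or magnetic field through a resonance. In the two-mode mean-field approximation, the atomic and molecular amplitudes obey

$$i\frac{da_1}{dt}=Ue^{-i\delta}\bar a_1a_2,\qquad i\frac{da_2}{dt}=\frac U2e^{i\delta}a_1^2,\qquad |a_1|^2+2|a_2|^2=1.\tag{1}$$

We start from atoms only and seek the final value $p_\infty$ of $p=|a_2|^2$. The Landau-Zener model has constant coupling and unbounded linear detuning. Its finite-pulse counterpart is the first Demkov-Kunike model [1],

$$U=U_0\operatorname{sech}t,\qquad \delta_t=2\delta_0\tanh t,\qquad U_0,\delta_0>0.\tag{2}$$

The weak and strong coupling limits of this model were treated by approximate methods in [2,3]. An ansatz with numerically fitted parameters was given in [4]. For $\delta_0>1$ and arbitrary $U_0$, Ishkhanyan [5] proposed the equation

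$$2p_\infty^2(1-2p_\infty)=\frac{a_*}{U_0^2}\Big(p_\infty-\frac{p_{DK}}4\Big),\tag{3}$$

where $a_*$ is an unspecified constant and

$$p_{DK}=1-\cos^2\!\Big(\pi\sqrt{U_0^2-\delta_0^2}\Big)\operatorname{sech}^2(\pi\delta_0)\tag{4}$$

is the transition probability of the linear problem. The derivation of Eq. (3) is heuristic. Its reported accuracy of $10^{-4}$, and the saturation of $p_\infty$ below $1/2$, are numerical observations.

More is known for the Landau-Zener sweep. Itin and Törmä [6] traced the loss of adiabaticity to a bifurcation and obtained the slow-sweep coefficient $\ln2/\pi$ from the second Painlevé equation. Sun and Sinitsyn [7] and Malla et al. [8] found the surviving fraction

$$F(\Lambda)=\frac{\ln(2-e^{-\Lambda})}{\Lambda},\tag{5}$$

with $\Lambda$ inversely proportional to the sweep rate, as the many-particle limit of a solvable quantum model. These results assume constant coupling and a linear sweep.

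In the present paper we treat the pulse (2) with controlled error. Put

$$P=\frac{1-F(\Lambda)}2,\qquad \Lambda=\frac{\pi\delta_0U_0^2}{2\delta_0^2+U_0^2},\qquad \kappa=\frac{\max\{1,(2\Lambda/\pi)^{1/3}\}}{2\delta_0}.\tag{6}$$

We prove that there is an absolute constant $C$ such that, for all $\delta_0\ge1$ and all $U_0>0$,

$$|p_\infty-P|\le C\kappa\,P(1-2P),\qquad \kappa\le(2\delta_0)^{-2/3}.\tag{7}$$

We also obtain an expansion to all orders in $\kappa$, Eq. (34), and determine the saturation level. The function (5) is known, and the role of the bifurcation is taken from [6]. What is new is the formula (6) for the finite pulse, the uniform estimates, and their consequences.

## 2. TREATMENT AND RESULTS

**Reduction.** As in [2-4], we use the pulse area as time. Let $a=a_1e^{i\delta/2}$, $b=\sqrt2a_2$, $d\tau=\sqrt2U\,dt$ and $x=\delta_t/(\sqrt2U)$. With a dot for $d/d\tau$,

$$\dot a=\tfrac i2(xa-b\bar a),\qquad \dot b=-\tfrac i2a^2,\tag{8}$$

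$$\dot x=\gamma(x)=\epsilon+\beta(x^2-1),\qquad \beta=\frac1{2\delta_0},\qquad \epsilon=\frac{\delta_0}{U_0^2}+\beta=\frac{\pi}{2\Lambda}.\tag{9}$$

The pulse (2) corresponds to $0<\beta<\epsilon$, and the Landau-Zener model to $\beta=0$. The parameter $\epsilon$ is the sweep rate at the bifurcation point $x=1$.

Putting $n=|a|^2=1-2p$ and $a^2\bar b=w-iv$, we get

$$\dot n=v,\quad \dot w=xv,\quad \dot v=n-\tfrac32n^2-xw,\qquad v^2+w^2=n^2(1-n).\tag{10}$$

Thus $|\dot n|\le n$, so $n>0$ at finite $\tau$. We also use $u=n-w\ge0$ and $H=xn-w$. With a prime for $d/dx$, we have $H'=n$ and $(n-w/x)'=w/x^2$.

The last identity shows that $n_\infty=\lim_{x\to+\infty}n$ exists. Integrating it from $-\infty$ and using $|w|\le|b|$ gives $(\sup|b|)^2\le2\sup|b|/|x|$, with suprema over $(-\infty,x]$. Hence

$$|b|\le2/|x|\qquad(x<0).\tag{11}$$

The same bound holds for solutions starting with $b=0$ at a finite negative $x$. By compactness, a solution with $n(-\infty)=1$ therefore exists for $\beta=0$ too. We call it the Landau-Zener solution.

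**Constant sweep rate.** We first prove Eq. (5) directly for the classical system, by the isomonodromy method [9]. Fix $\epsilon$, put $\beta=0$, and define real-linear operators on $\mathbb C$:

$$\mathcal Lf=\tfrac i2[(x+\lambda)f-b\bar f],\qquad \mathcal Nf=\tfrac12a\operatorname{Im}(\bar af).$$

Since $\mathcal N^2=0$ and $\mathcal Na=0$, the equation

$$\epsilon f_\lambda=(\mathcal L+\mathcal N/\lambda)f\tag{12}$$

has a unique power-series solution in $\lambda$ with $f(0)=a$.

Equations (8) give $\dot a=\mathcal L|_{\lambda=0}\,a$ and, as $\mathcal L$ is traceless, $\dot{\mathcal N}=[\mathcal L|_{\lambda=0},\mathcal N]$. Consequently

$$\epsilon\mathcal L_\lambda-\dot{\mathcal L}=(\dot{\mathcal N}-[\mathcal L,\mathcal N])/\lambda,$$

both sides being the map $f\mapsto a^2\bar f/4$. It follows that $\dot f-\mathcal Lf$ is a power-series solution of Eq. (12). It vanishes at $\lambda=0$, so $\dot f=\mathcal Lf$.

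Write Eq. (12) as $\epsilon f_\lambda=iS_1f-iS_2\bar f$, where

$$S_1=\frac{x+\lambda}2-\frac n{4\lambda},\qquad S_2=\frac b2-\frac{a^2}{4\lambda},\qquad T=\frac{S_2}{S_1}=\frac{2b\lambda-a^2}{2\lambda(x+\lambda)-n}.$$

Direct differentiation gives

$$\partial_\lambda\big[|f|^2-\operatorname{Re}(T\bar f^2)\big]=-\operatorname{Re}(T_\lambda\bar f^2).\tag{13}$$

Since $T$ is rational of degree at most two, its variation on an interval is $O(\sup|T|)$. On any interval where $|T|\le1/2$, the change of $\ln|f|$ is therefore $O(\sup|T|)$.

In particular, $K=\lim_{\lambda\to+\infty}|f|^2$ exists. It is independent of $\tau$, because $df/d\tau=-\mathcal Nf/\lambda$ along the lines $\lambda+\epsilon\tau=\text{const}$.

We evaluate $K$ as $x\to\pm\infty$. Put $\lambda=2\epsilon\zeta/|x|$ and fix a large $R$. For $\zeta\ge R$ and $|\lambda+x|\ge1$ we have $T=O(1/R+1/|x|)$, where Eq. (11) is used if $x<0$. The interval $|\lambda+x|\le1$ occurs only for $x<0$, and there $\epsilon|\partial_\lambda\ln|f||\le|S_2|=O(1/|x|)$. So $\ln|f|$ changes by $O(1/R+1/|x|)$ on $\zeta\ge R$.

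On $0\le\zeta\le R$, Eq. (12) shows that $f/a\to g_\zeta\pm ig$, where

$$g_{\zeta\zeta}+\Big(1-\frac{2\eta}\zeta\Big)g=0,\quad g(0)=0,\quad g_\zeta(0)=1,\qquad 2\pi\eta=\pm\Lambda\,n(\pm\infty).\tag{14}$$

This is the Coulomb wave equation, for which $g^2+g_\zeta^2\to(e^{2\pi\eta}-1)/(2\pi\eta)$ as $\zeta\to\infty$ [10]. Letting $|x|\to\infty$ and then $R\to\infty$, we obtain

$$\Lambda K=e^{\Lambda n_\infty}-1=1-e^{-\Lambda},\qquad\text{so that}\quad n_\infty=F(\Lambda)\quad(\beta=0).\tag{15}$$

**Scaling.** For $\beta>0$ we use adiabatic expansions of arbitrary order $N\ge3$ on both sides of $x=1$, in the spirit of [11], and perturb the Landau-Zener solution in between. From now on, constants may depend on truncation orders, but never on $\epsilon$, $\beta$ or $x$. The sign $\asymp$ denotes two-sided bounds.

Put $\rho=\min(1,\epsilon^{1/3})$ and $\sigma=\min(1,\epsilon^{-1/2})$. Then $\epsilon=\rho^3/\sigma^2$, $\kappa=\beta/\rho$ and $F\asymp\rho^3$. In the variables

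$$s=\sigma(x-1)/\rho^2,\qquad y=(n/\rho^2,\ v/\rho^3,\ u/\rho^4),$$

Eqs. (10) become

$$\big[1+\kappa s(2\sigma+\rho^2s)\big]\frac{dy}{ds}=\Big(\sigma y_2,\ \ (\sigma+\rho^2s)y_3-sy_1-\tfrac32\sigma y_1^2,\ \ -sy_2\Big).\tag{16}$$

Let $q=|x-1|$ and $D=1+q$, and define the local adiabaticity parameter $h=(\epsilon+|\beta|qD)\,q^{-3/2}D^{-1/2}$. For $|s|\ge1$,

$$1\le\sigma D\le2|s|,\qquad \frac{\rho^2}2\le\frac qD\le\rho^2|s|,\qquad \frac1{2s^2}\le h\le\frac1{|s|}+2|\kappa|.\tag{17}$$

Since $h\sqrt{q/D}$ decreases with $q$,

$$\int_q^\infty\frac{h^j\,dq}{qD}\le2h^j\quad(j\ge1),\qquad \int_q^\infty\frac{h^N\,dq}{D^{3/2}}\le C\frac qDh^N.\tag{18}$$

We write $f\prec g$ if $|\partial_x^lf|\le C_lq^{-l}g$ for every $l\ge0$. In the next two steps, estimates on solutions refer to $|s|\ge L_0$ and $0\le\kappa\le1/L_0$, with $L_0=L_0(N)$ large.

**Before the bifurcation.** The variables $X=w/n$ and $Y=v/n$ satisfy $X^2+Y^2=1-n$ and

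$$\dot X=(x-X)Y,\qquad \dot Y=\tfrac12(3X^2+Y^2-1)-xX.\tag{19}$$

For $x<1$ there is a stationary point $(r,0)$, with $r=(x+B)/3$ and $B=\sqrt{x^2+3}$. Put $A=r-x$, $n_0=1-r^2$ and $\omega^2=AB=x^2-1+3n_0$. Then

$$A\asymp q,\quad B\asymp D,\quad n_0\asymp q/D,\quad r'\prec D^{-2},\quad \gamma\prec hq\omega.$$

A formal solution $\sum_j(X_j,Y_j)$, with $X_0=r$ and $Y_0=0$, is defined by

$$AY_j=-\gamma X_{j-1}'-\sum_{0<l<j}X_lY_{j-l},\qquad BX_j=\gamma Y_{j-1}'-\frac12\sum_{0<l<j}(3X_lX_{j-l}+Y_lY_{j-l}).\tag{20}$$

By induction, for $j\ge1$ the quotients $X_j/\gamma$ and $Y_j/\gamma$ are polynomials in $\beta$. They satisfy, also for complex $\beta$,

$$X_j/\gamma\prec h^{j-1}/(\omega D^2),\qquad Y_j/\gamma\prec h^{j-1}/(qD^2).\tag{21}$$

Let $(X^N,Y^N)$ be the sum through $j=N$. It solves Eqs. (19) up to residuals $\gamma R_1$ and $\gamma R_2$, where $R_1=O(h^N/D^2)$ and $R_2=O(\omega h^N/(qD^2))$.

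The deviation $\xi=(X-X^N,Y-Y^N)$ obeys $\dot\xi_1=-\partial E/\partial\xi_2-\gamma R_1$ and $\dot\xi_2=\partial E/\partial\xi_1-\gamma R_2$, where

$$E=\tfrac12(3X^N-x)\xi_1^2+Y^N\xi_1\xi_2+\tfrac12(X^N-x)\xi_2^2+\tfrac12\xi_1(\xi_1^2+\xi_2^2).$$

Put $\|\xi\|^2=D\xi_1^2+q\xi_2^2$. While $\|\xi\|\le cq\sqrt D$ with $c$ small, we have $E\asymp\|\xi\|^2$. In the derivative $E'=\partial_xE-(R_1,R_2)\cdot\nabla_\xi E$, we use Eq. (21), $A'<0$, and $B'\le0$ for $x\le0$. This gives

$$E'\le CD^{-2}(1+h/q)E+CD^{-3/2}h^N\sqrt E.\tag{22}$$

By Eq. (11), $E\to0$ as $x\to-\infty$. Gronwall's inequality and Eq. (18) yield $\|\xi\|\le C(q/D)h^N$, so the smallness condition on $\xi$ persists.

Let $y^N$ be the vector $y$ corresponding to $(X^N,Y^N)$. We have $y_1=(1-X^2-Y^2)/\rho^2$, $y_2=y_1Y/\rho$ and $y_3=y_1(1-X)/\rho^2$. Both $1-X^N$ and $(Y^N)^2$ are $O(q/D)$. Thus Eq. (17) gives

$$y^N=O(s^2),\qquad y-y^N=O(s^2h^N),\qquad n-n_0=O(qh/D).\tag{23}$$

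The first bound holds also for complex $|\kappa|\le1$. The argument applies equally to a solution started on $y^N$ at a finite point, as long as $\gamma>0$.

**After the bifurcation.** For $x>1$ put $n_0=0$, $\omega=\sqrt{x^2-1}$, $I=H/\omega$ and $W=(xw-n)/\omega$. Then $n=(xI+W)/\omega$ and $W^2+v^2=I^2-n^3\le I^2$. On functions of $(I,W,v,x)$ we have $d/d\tau=\mathcal D_0+\gamma\mathcal D_1+\mathcal D_2$, where

$$\mathcal D_0=\omega(v\partial_W-W\partial_v),\quad \mathcal D_1=\partial_x+\omega^{-2}\mathcal B,\quad \mathcal B=W\partial_I+I\partial_W,\quad \mathcal D_2=-\tfrac32n^2\partial_v.\tag{24}$$

We construct polynomials $J_{jk}(I,W,v)$, homogeneous of degree $k+1$ and of parity $(-1)^j$ in $v$, such that

$$J_{00}=I,\qquad \mathcal D_0J_{jk}=-\gamma\mathcal D_1J_{j-1,k}-\mathcal D_2J_{j,k-1}.\tag{25}$$

Terms with a negative index are zero. Let $\langle\cdot\rangle$ be the average over rotations of $(W,v)$. Equation (25) is solvable exactly when its right side has zero average. We proceed by increasing $k$ and, for each $k$, by increasing $j$.

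For even $j$ the right side is odd in $v$, so it determines $\tilde J_{jk}=J_{jk}-\langle J_{jk}\rangle$. For $(j,k)\ne(0,0)$ we choose

$$\langle J_{jk}\rangle=\int_x^\infty\big\langle\omega^{-2}\mathcal B\tilde J_{jk}+\mathcal D_2J_{j+1,k-1}/\gamma\big\rangle\,dx.\tag{26}$$

Since $\langle\mathcal B\langle J_{jk}\rangle\rangle=0$, the equation for $J_{j+1,k}$ is then solvable. We take its zero-average solution, which is $\gamma$ times a polynomial in $\beta$.

Put $\mu=D^{1/2}q^{-3/2}$. The coefficients of these polynomials satisfy, also for complex $\beta$,

$$J_{j0}\prec h^j/D\quad(j\ge1),\qquad J_{jk}\prec h^j\mu^k\quad(k\ge1).\tag{27}$$

For odd $j$, the same bounds divided by $hq\omega$ hold for $J_{jk}/\gamma$. These bounds follow by induction. The operators $\mathcal D_0^{-1}$, $\mathcal D_1$ and $\mathcal D_2$ multiply bounds by $1/\omega$, $1/q$ and $\omega\mu$, and $\mathcal D_1I=W/\omega^2$. The integrand in Eq. (26) is $\prec h^j/(qD^2)$ for $k=0$, where Eq. (18) applies. For $k\ge1$ it is $\prec h^j\mu^k/q$, and we use that $h$ and $q\mu$ decrease.

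The quantity $Q=H/q=\rho^2(y_1+\sigma y_3/s)$ does not increase, since $Q'=-u/q^2$. Suppose that $Q\le C\rho^2$ at some $s=L\ge L_0$. Then $\mu I\asymp Q/q\le C/s$ for $s\ge L$, and

$$J^N=\sum_{j+k\le N}J_{jk}=I\,[1+O(h/D+1/s)].\tag{28}$$

By Eq. (25), $(J^N)'=\sum_{j+k=N}(\mathcal D_1+\mathcal D_2/\gamma)J_{jk}$. Here $\gamma\asymp hq\omega$, so Eqs. (17) and (27) give

$$|(\ln J^N)'|\le C\left[\frac{h^N}{qD}+\frac{(1/s+\kappa)^{N-2}}{qs}\right].$$

Integration yields

$$J^N(s)=J^N(L)\big[1+O\big((1/L+\kappa)^{N-2}\big)\big]\quad(s\ge L),\qquad J^N(+\infty)=n_\infty.\tag{29}$$

**Stability of the Landau-Zener solution.** Denote this solution by $y^0$. The constraint $v^2=2nu-u^2-n^3$ implies $y_1^2\le2y_3$ and $y_2^2\le2y_1y_3$. Hence $|dy_3^0/ds|\le|s|(2y_3^0)^{3/4}$. Together with Eq. (23), this gives $|y^0|\le C(1+|s|)^8$ for all $s$.

In particular, $Q\le C\rho^2$ at $s=1$ and afterwards. Equations (15), (28) and (29) with $N=3$ then give $I\asymp\rho^3$ for large $s$. Using also Eq. (23), we have on both sides of the bifurcation

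$$|n-n_0|\le C\epsilon\sigma D/\omega\qquad(|s|\ge L_0(3)).\tag{30}$$

Denote variations by hats. The linearized equations are

$$\epsilon\hat n'=\hat v,\qquad \hat H'=\hat n,\qquad \epsilon\hat v'=x\hat H-[\omega^2+3(n-n_0)]\hat n.$$

Put $\varphi=\hat H/\omega$ and $z=(\omega\hat n-x\varphi,\ \hat v,\ \sigma D\varphi)$. Then

$$\begin{aligned}z_1'&=\frac\omega\epsilon z_2+\frac{3n_0'}{2\omega}\hat n+\frac{1-3n_0+\frac32xn_0'}{\omega^2}\varphi,\\ z_2'&=-\frac\omega\epsilon z_1-\frac{3(n-n_0)}\epsilon\hat n,\qquad \varphi'=\frac{\hat n-\omega'\varphi}\omega.\end{aligned}\tag{31}$$

The terms with $\omega/\epsilon$ do not change $|z|$. For the others we use Eq. (30), $n_0'=O(D^{-3})$, $|\varphi|\le|z|$ and $\omega|\hat n|\le2|z|/\sigma\le2D|z|$. The result is $\big|d|z|/ds\big|\le C|z|/|s|$.

Furthermore,

$$\omega\varphi=(x-1)\hat n+\hat u,\qquad \omega z_1=(x-1+3n_0)\hat n-x\hat u.\tag{32}$$

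By Eq. (17), the map $\hat y\mapsto(z_1,z_2,\varphi)/\rho^3$ has entries $O(|s|^{1/2})$, and its determinant is $\pm1$. So $|z|/\rho^3$ and $|\hat y|$ agree up to powers of $|s|$. On $|s|\le L_0(3)$, Gronwall's inequality applies directly to Eq. (16).

Therefore the linearized propagator between any two points of $[-L,L]$ is $O(L^m)$, with an absolute exponent $m\ge0$.

**Matching.** Put $\nu=2m+24$, and take $N\ge\nu$ and $L\ge L_0$, enlarging $L_0$ if necessary. Solve Eq. (16) on $[-L,L]$ with complex data satisfying

$$|\kappa|\le L^{3-\nu},\qquad |y(-L)-y^0(-L)|\le L^{3-\nu}.$$

While $e=y-y^0$ satisfies $|e|\le1$, variation of constants gives

$$\sup|e|\le CL^{m+1}\big(|e(-L)|+|\kappa|L^{18}+\sup|e|^2\big).$$

By continuation, $|e|\le L^{-m-3/2}$ on the whole interval.

Equation (32) with $n_0=0$ also expresses $I$ and $W$ through $n$ and $u$. Thus $I,W,v=O(\rho^3)$ at $s=L$. Since $\mu\rho^3\le C$, the value $J^N(L)/\rho^3$ is a uniformly bounded holomorphic function of the data.

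Let $\Phi_L(\kappa)$ be this value for the initial condition $y(-L)=y^N(-L)$. By Eq. (23) and Cauchy's estimate,

$$y^N(-L)-y^0(-L)=O(L^2|\kappa|+L^{2-N}).$$

Hence $\Phi_L$ is holomorphic and uniformly bounded for $|\kappa|\le L^{-\nu}$.

For real $\kappa\ge0$, apply Eq. (23) at $s=-L$, Cauchy's estimate in the initial data, and Eq. (29) beyond $s=L$. We do this once for the physical solution and once for the solution defining $\Phi_{2L}$. The latter requires only $\gamma>0$ on $|s|\le2L$, so it is not restricted to $\beta<\epsilon$. We get

$$\begin{aligned}|n_\infty/\rho^3-\Phi_L(\kappa)|&\le CL^{\nu-N}&&(0\le\kappa\le L^{-\nu},\ \beta<\epsilon),\\ |\Phi_{2L}(\kappa)-\Phi_L(\kappa)|&\le CL^{\nu-N}&&(0\le\kappa\le(2L)^{-\nu}).\end{aligned}\tag{33}$$

We now use the two-constants theorem [12]. If a holomorphic function is bounded by 1 in a disc and by $\varepsilon\le1$ on one radius, then it is bounded by $\varepsilon^\vartheta$ in the concentric disc of half the radius. Here $\vartheta\in(0,1)$ is absolute.

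Given $M$, choose $N$ with $\vartheta(N-\nu)\ge\nu(M+1)$. Put $L_l=2^lL_0$, $r_l=L_l^{-\nu}$, $\phi_0=\Phi_{L_0}$ and $\phi_l=\Phi_{L_l}-\Phi_{L_{l-1}}$. Then $|\phi_l|\le Cr_l^{M+1}$ for $|\kappa|\le r_l/2$. The $j$th Taylor coefficient of $\phi_l$ is thus $O(r_l^{M+1-j})$. For $j<M$, the sums $g_j(\epsilon)$ of these coefficients over $l$ converge and are bounded uniformly in $\epsilon$.

For $0<\kappa\le r_0/4$, take the largest $k$ with $\kappa\le r_k/4$, so that $r_k\asymp\kappa$. By Eq. (33),

$$n_\infty/\rho^3=\sum_{l\le k}\phi_l(\kappa)+O(\kappa^{M+1}).$$

The Taylor remainders of order $M$ add up to $O(\kappa^M\sum_l r_l)$. The Taylor polynomials with $l>k$ add up to $O(\kappa^{M+1})$. Hence $n_\infty/\rho^3=\sum_{j<M}g_j\kappa^j+O(\kappa^M)$. Equations (15) and (33) at $\kappa=0$ give $g_0=F/\rho^3$.

If $\kappa>r_0/4$ and $\delta_0\ge1$, then $\epsilon>\beta\ge\kappa^{3/2}$ is bounded below and the same estimate is trivial. Finally, the $g_j$ do not depend on $M$, by uniqueness of the expansion as $\beta\to0$ at fixed $\epsilon$. With $c_j=g_j/g_0$ we have proved the following.

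**Theorem.** *There are bounded functions $c_j(\Lambda)$ on $(0,\infty)$ such that, for every $M\ge1$,*

$$1-2p_\infty=\frac{\ln(2-e^{-\Lambda})}{\Lambda}\Big[1+\sum_{j=1}^{M-1}c_j(\Lambda)\kappa^j+O(\kappa^M)\Big]\tag{34}$$

*uniformly for $\delta_0\ge1$ and $U_0>0$, with $\Lambda$ and $\kappa$ given by Eq. (6).*

**Weak coupling.** To obtain Eq. (7), we still need relative accuracy when $P$ is small. Let $G=\int_{-\infty}^tUe^{i\delta}dt$. For $U_0\le1$, Picard iteration of Eqs. (1) with $a_1(-\infty)=1$ gives

$$a_1^2=1-\int_{-\infty}^tUe^{-i\delta}G\,dt+O(U_0^4),$$

uniformly in $\delta_0$. The first-state amplitude of the linear problem has the same expansion. Hence $p_\infty=p_{DK}/4+O(U_0^6)$.

Now expand Eq. (4), using $F=1-\Lambda+\Lambda^2+O(\Lambda^3)$ and

$$2\pi\Big(\delta_0-\sqrt{\delta_0^2-U_0^2}\Big)=2\Lambda+\frac{3\pi\beta}{2\epsilon^2}+O(\epsilon^{-3}).$$

For $\beta\epsilon\ge1$ and $\beta\le1/2$ we find

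$$n_\infty=F-\frac{3\pi\beta}{4\epsilon^2}+O\big((\beta\epsilon)^{-3}+\epsilon^{-1}e^{-\pi/\beta}\big).\tag{35}$$

For large $\epsilon$, compare this with Eq. (34) for $M=15$ on the interval $\epsilon^{-1/6}\le\beta\le2\epsilon^{-1/6}$, where $\kappa=\beta$. The two polynomials in $\beta$ differ there by $O(\epsilon^{-5/2})$. Their $j$th coefficients therefore differ by $O(\epsilon^{-5/2+j/6})$, so

$$c_1=-\frac3\pi\Lambda^2+O(\Lambda^{7/3}),\qquad c_2=O(\Lambda^2)\qquad(\Lambda\to0).\tag{36}$$

It follows that $n_\infty-F=O(\beta/\epsilon)$ for all $\epsilon\ge1$: use Eq. (34) with $M=3$ when $\epsilon\le\beta^{-2}$, and Eq. (35) otherwise. Since $P\asymp\min(1,1/\epsilon)$, this and Eq. (34) with $M=1$ prove Eq. (7).

The absolute error of Eq. (6) is thus $O(1/\delta_0)$ for all $U_0$, and $O(\delta_0^{-5/3})$ for $U_0\ge\delta_0$. The first rate is sharp, because $c_1\not\equiv0$.

**Saturation.** The function $F$ decreases, and $\Lambda$ increases to $\pi\delta_0$ as $U_0\to\infty$. Equation (34) therefore gives

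$$p_{sat}\equiv\sup_{U_0>0}p_\infty=\frac12-\frac{\ln2}{2\pi\delta_0}+O(\delta_0^{-5/3}).\tag{37}$$

Every limit point of $p_\infty$ as $U_0\to\infty$ has the same asymptotic form.

Saturation is not confined to large detuning. There is an absolute $c>0$ such that

$$p_{sat}\le\frac12-\frac{c\,\delta_0}{1+\delta_0^2}\qquad\text{for every }\delta_0>0.\tag{38}$$

By Eq. (37), it suffices to prove this for bounded $\delta_0$. Count $\tau$ from the start of the pulse, whose duration is $\sqrt2\pi U_0$. If $U_0\le1$, then $|\dot n|\le n$ gives $n_\infty\ge e^{-\sqrt2\pi}$.

If $U_0>1$, the formula $x=-(\sqrt2\delta_0/U_0)\cot\big(\tau/(\sqrt2U_0)\big)$ shows that $-2\delta_0\le x<0$ and $\gamma\ge\delta_0/2$ for $1\le\tau\le2$. On this interval,

$$\frac{d^2|b|^2}{d\tau^2}=\frac12-2|b|^2+\frac32|b|^4+xw\ge\frac12-C|b|.$$

Integrating against a fixed smooth nonnegative function supported in $(1,2)$ gives $\int_1^2|b|^2d\tau\ge c_0>0$.

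Put $x_1=c_0\delta_0/4$. From $H'=n$ and Eq. (11),

$$H(x_1)=x_1-\int_{-\infty}^{x_1}|b|^2dx\le-x_1.$$

Since $H\ge-n$ for $x\ge0$, we have $n(x_1)\ge x_1$. The remaining time is at most $\int_{x_1}^\infty dx/(\beta x^2)=8/c_0$. Thus $n_\infty\ge x_1e^{-8/c_0}$, which proves Eq. (38).

**Comparison with the cubic equation.** Allow the constant $a_*$ to depend on $\delta_0$ in any way. With $\Lambda_0=\pi U_0^2/(2\delta_0)$, a root $p$ of Eq. (3) satisfies

$$\frac{\pi a_*}{2\delta_0}=\frac{2\Lambda_0\,p^2(1-2p)}{p-p_{DK}/4}.\tag{39}$$

Let $\delta_0\to\infty$ at fixed $\Lambda_0$, so that $\Lambda\to\Lambda_0$. For the two values below, the right side of Eq. (39) decreases in $p$ on $|p-p_\infty|\le0.003$. Evaluating it at the endpoints gives:

| $\Lambda_0$ | limit of $p_\infty$ | limit of $p_{DK}/4$ | right side of Eq. (39) on this interval |
|---|---|---|---|
| $\ln2$ | $0.20752$ | $3/16$ | $>1.54$ |
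| $\ln16$ | $0.38073$ | $255/1024$ | $<1.51$ |

The left side is the same in both cases. Hence, for every sufficiently large $\delta_0$, all real roots of Eq. (3) miss $p_\infty$ by more than $3\times10^{-3}$ at one of these two Rabi frequencies.

## 3. CONCLUSIONS

We have determined the final transition probability of the nonlinear Demkov-Kunike problem at large detuning. To leading order it is given by the Landau-Zener function (5), evaluated with the sweep rate at the bifurcation point $\delta_t=\sqrt2U$. The resulting formula (6) needs no fitting, and its relative error for both populations vanishes uniformly in the Rabi frequency. No choice of the constant gives the cubic equation of [5] this property. The saturation observed numerically in [5] is proved for every $\delta_0>0$, and its level at large detuning is given by Eq. (37).

The expansion (34) holds to all orders. Its higher coefficients are defined by a convergent procedure based on the Landau-Zener solution, but we have not found them in closed form. The constants in the error bounds have not been evaluated, so we make no claim of a specific numerical accuracy at a given moderate $\delta_0$.

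## REFERENCES

1. Yu. N. Demkov and M. Kunike, Vestn. Leningr. Univ. Fiz. Khim. **16**, 39 (1969); K.-A. Suominen and B. M. Garraway, Phys. Rev. A **45**, 374 (1992).
2. R. Sokhoyan, H. Azizbekyan, C. Leroy, and A. Ishkhanyan, J. Contemp. Phys. **44**, 272 (2009).
3. A. Ishkhanyan, B. Joulakian, and K.-A. Suominen, Eur. Phys. J. D **48**, 397 (2008).
4. H. H. Azizbekyan, arXiv:1002.4512.
5. A. Ishkhanyan, Proc. SPIE **7998**, 79980T (2011); arXiv:1402.1303.
6. A. P. Itin and P. Törmä, Phys. Rev. A **79**, 055602 (2009); see also arXiv:0901.4778.
7. C. Sun and N. A. Sinitsyn, Phys. Rev. A **94**, 033808 (2016).
8. R. K. Malla, V. Y. Chernyak, C. Sun, and N. A. Sinitsyn, Phys. Rev. Lett. **129**, 033201 (2022); arXiv:2112.12302.
9. M. Jimbo and T. Miwa, Physica D **2**, 407 (1981); A. S. Fokas, A. R. Its, A. A. Kapaev, and V. Yu. Novokshenov, *Painlevé Transcendents: The Riemann-Hilbert Approach* (AMS, 2006).
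10. *NIST Digital Library of Mathematical Functions*, §§33.2, 33.5, 33.10.
11. A. Lenard, Ann. Phys. **6**, 261 (1959); M. Kruskal, J. Math. Phys. **3**, 806 (1962).
12. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), §4.3.
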